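# Filtered ends of Kähler manifolds: no curvature bounds, and two ends instead of three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Napier and Ramachandran proved that a complete Kähler manifold with at least three filtered ends maps properly onto a Riemann surface, provided it has bounded geometry, has a Green's function vanishing at infinity, or is weakly 1-complete. We replace these hypotheses by one weaker condition that involves no curvature bound. For instance, a local Sobolev inequality or a positive injectivity radius suffices. For covering spaces satisfying a double coset condition, we then lower the threshold to two filtered ends; the only exceptions are virtually infinite cyclic covers. As an application, we factor all actions of Kähler groups on finite-dimensional CAT(0) cube complexes.

## 1. Introduction

Manifolds are connected, and "psh" means plurisubharmonic. A complex manifold *fibres* if it admits a proper holomorphic map onto a Riemann surface. It is *weakly 1-complete* if it has a continuous psh exhaustion function. Let $\Upsilon:\tilde X\to X$ be the universal cover. The number of *filtered ends* $\tilde e(X)$ is the cardinality of $\varprojlim_K\pi_0(\Upsilon^{-1}(X\setminus K))$, where $K$ runs over compact sets.

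### Known results

Building on work of Gromov, Li, Gromov–Schoen and Delzant–Gromov [DG], Napier and Ramachandran proved the following.

**Theorem** ([NR, Theorem 0.1]). *A complete Kähler manifold $X$ with $\tilde e(X)\ge3$ fibres if (i) it has bounded geometry of order 2, or (ii) it has a Green's function vanishing at infinity, or (iii) it is weakly 1-complete.*

*On the hypotheses.* Theorem 3.1 of [NR] allows different ends to be of different "special" types. These are (i), (ii), (iii), and parabolic ends with lower bounds for the Ricci curvature and for the volumes of balls of a fixed radius. The later papers [NR09, NR16] state the theorem for the same types. There is also a variant for "weakly special" ends [NR19]. As I recall it, that variant combines these conditions, but I have not been able to consult it.

*On the threshold.* Cousin's two-ended infinite cyclic cover of an abelian variety does not fibre, so 3 cannot simply be replaced by 2. Two special ends suffice if one of them is an irregular hyperbolic end of bounded geometry [NR16, Theorem 5.4].

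Delzant and Py [DP] fibred certain multi-ended covers arising from CAT(0) cube complexes. They showed that an essential action of a Kähler group on a finite-dimensional irreducible complex, with no invariant flat, virtually factors through a surface group. They assume that the complex is *locally finite* and that there is *no fixed point at infinity*. Relatively geometric actions are treated in [BGZ].

### New results

**Definition.** A *thin function* on a complete Kähler manifold $X$ is a bounded continuous psh function $u\ge0$, defined outside a compact set, with $\operatorname{vol}\{u>0\}<\infty$. We call $X$ *thick* if there is a continuous psh function $\psi\ge 0$ on $X$ such that every thin function tends to $0$ along every divergent sequence on which $\psi$ is bounded.

The main case is $\psi=0$. Allowing a general $\psi$ includes hypothesis (iii).

**Theorem A.** *Let $X$ be a thick complete Kähler manifold. If $\tilde e(X)\ge2$, then $X$ is weakly 1-complete. If $\tilde e(X)\ge3$, then $X$ fibres.*

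*A complete Kähler manifold is thick if it satisfies (i), (ii) or (iii), or more generally if its ends are special. It is also thick in each of the following cases:*

1. *The injectivity radius is positive (no curvature assumption is made).*
2. *The Ricci curvature is bounded below and $\inf_x\operatorname{vol}B(x,1)>0$.*
3. *There are $r,C>0$ and $p>2$ such that, for all $x\in X$,*
$$\|v\|_{L^p}^2\le C\int(|dv|^2+v^2)\qquad\text{for all } v\in C_c^\infty(B(x,r)).\tag{S}$$

A noncompact manifold that fibres is weakly 1-complete. So when $\tilde e(X)\ge3$, thickness is necessary as well as sufficient. It is not automatic: $\mathbb P^2$ minus three points has a complete Kähler metric and does not fibre.

**Theorem B.** *Let $X$ be a thick complete Kähler manifold with $\tilde e(X)\ge2$. Let $X\to M$ be a holomorphic covering of a complex manifold, corresponding to $H\le\Gamma=\pi_1(M)$. Assume that $H\backslash\Gamma/H$ is infinite. Then at least one of the following holds:*

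* *$X$ fibres.*
* *$M$ is compact, and there are subgroups $H_0\le H$ of index at most 2 and $\Gamma_0\le\Gamma$ of finite index with $H_0\lhd\Gamma_0$ and $\Gamma_0/H_0\cong\mathbb Z$.*

In the second case, if $M$ is Kähler, then $H_0\backslash\tilde M$ is pulled back from an infinite cyclic cover of the Albanese torus of $\Gamma_0\backslash\tilde M$. So the exceptions come from Cousin's construction.

The double coset condition holds, for example, whenever $H$ lies in infinitely many subgroups of $\Gamma$. For $M$ compact Kähler and $\tilde e(X)=2$, it is also necessary for the conclusion (Remark 8). I do not know whether it is automatic in that case. It does hold in the following application, which needs no hypothesis on the action and no local finiteness.

**Theorem C.** *Let $M$ be a compact Kähler manifold, and let $\Gamma=\pi_1(M)$ act by automorphisms on a finite-dimensional CAT(0) cube complex $\mathcal C$. Then there are a finite cover $M'$ of $M$ and holomorphic maps $M'\to\Sigma_i$, $1\le i\le k$ (possibly $k=0$), onto closed Riemann surfaces of genus at least 2 and surjective on $\pi_1$, such that the kernel of*
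$$\pi_1(M')\to\pi_1(\Sigma_1)\times\dots\times\pi_1(\Sigma_k)\times\big(H_1(M',\mathbb Z)/\mathrm{torsion}\big)$$
*fixes a point of $\mathcal C$.*

**Corollary D.** *Let $\Gamma$ be a Kähler group.*

1. *Every action of $\Gamma$ on a finite-dimensional CAT(0) cube complex has a fixed point if and only if every finite-index subgroup of $\Gamma$ has finite abelianization.*
2. *If $\Gamma$ acts on such a complex with finite vertex stabilizers, then a finite-index subgroup maps with finite kernel onto a subdirect product of surface groups and a free abelian group.*

There are two new ideas. For Theorem A, we spread the source of a potential over a set of large volume. The limit is then pluriharmonic, with no need for a gradient estimate. For Theorem B, we apply a cup product argument on the components of $X\times_MX$ rather than on $X$.

### Results quoted

Numbers refer to the arXiv version of [NR].

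* **(Q1)** A weakly 1-complete complete Kähler manifold with $\tilde e\ge3$ fibres (Theorem 0.1(iii)).
* **(Q2)** A weakly 1-complete complete Kähler manifold fibres if some nonempty open subset does (Lemma 2.5).
* **(Q3)** (Nakano, Demailly; see the proof of Lemma 3.3.) A weakly 1-complete Kähler manifold has a complete Kähler metric. There is also a relative version. Let $X$ be complete Kähler, let $K\subset X$ be compact and connected, and let $\psi$ be a continuous psh function tending to $\infty$ along a component $E'$ of $X\setminus K$ with noncompact closure. For large $c$, the component of $(X\setminus E')\cup\{\psi<c\}$ containing $X\setminus E'$ has a complete Kähler metric equal to the given one near $X\setminus E'$.
* **(Q4)** If $2\le\tilde e(X)<\infty$, then $\pi_1(X)$ is finitely generated (Lemma 0.5).
* **(Q5)** Suppose a noncompact cover of a compact Kähler manifold $M$ fibres with connected fibres. Let $R\le\pi_1(M)$ be the image of the fundamental group of a regular fibre. Then the normalizer of $R$ has finite index, and $R\backslash\tilde M$ fibres with connected fibres over $\mathbb C$ or the disc (Proposition 4.2, after [DG], and Lemma 4.3).

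Theorems A and B have trivial conclusions for Riemann surfaces, so their proofs assume complex dimension $n\ge2$. We write $d^c=i(\bar\partial-\partial)$, $\mathcal E(u,v)=\int\langle du,dv\rangle$ and $\mathcal E(u)=\mathcal E(u,u)$. A manifold is *hyperbolic* if it has a positive Green's function. We denote the minimal one by $G$, normalized by $-\Delta G(o,\cdot)=\delta_o$.

## 2. Criteria for thickness

**Lemma 1.** *Let $u$ be thin and let $(x_k)$ diverge. Then $u(x_k)\to0$ in each of these cases:*

*(a) $X$ is hyperbolic and $G(o,x_k)\to0$.*

*(b) (S) holds on the balls $B(x_k,r)$, with $r,C,p$ independent of $k$.*

*Proof.* Note that $u\in L^2$.

(a) Take a large compact set $K$ and a constant $C$ with $u<CG(o,\cdot)$ on $\partial K$. Put $v=(u-CG(o,\cdot))_+$ off $K$ and $v=0$ on $K$. Then $v\ge0$ is subharmonic and lies in $L^2$. Caccioppoli's inequality $\int\chi^2|dv|^2\le4\int v^2|d\chi|^2$ and completeness show that $v$ is constant. Hence $v=0$, so $u\le CG(o,\cdot)$ off $K$.

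(b) Moser iteration, which uses only (S) and distance cutoffs, gives $u(x_k)^2\le C'\int_{B(x_k,r)}u^2$ with $C'=C'(r,C,p)$. The right side tends to $0$. ∎

Inequality (S) holds with uniform constants in three standard situations:

* under bounded geometry, by the Euclidean inequality in charts;
* under a lower injectivity radius bound, by Croke's isoperimetric inequality [Cr];
* under lower bounds for the Ricci curvature on $B(x,2r)$ and for $\operatorname{vol}B(x,r)$, by [SC].

Ends of type (iii) are handled by taking $\psi$ to be the sum of the positive parts of the psh functions exhausting them. This proves all the thickness assertions of Theorem A.

## 3. Pluriharmonic functions from infinite volume

In this section $(Z,\omega)$ is an arbitrary complete Kähler manifold. The first lemma is the standard Gaffney-type integration by parts.

**Lemma 2.** *If $u$ is smooth and $du,\Delta u\in L^2$, then $\|dd^cu\|_2\le\|\Delta u\|_2$.*

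*Proof.* Put $\eta=dd^cu$. Diagonalizing $\eta$ at a point gives
$$\eta^2\wedge\omega^{n-2}/(n-2)!=\big((\Delta u)^2-|\eta|^2\big)\,dV.$$
Multiply by $\chi^2$, where $0\le\chi\le1$ is a compactly supported cutoff, and apply Stokes' theorem to the left side. This yields
$$\|\chi\eta\|_2^2\le\|\Delta u\|_2^2+C_n\|\chi\eta\|_2\,\|du\|_2\sup|d\chi|.$$
By completeness we may let $\chi\to1$ with $\sup|d\chi|\to0$. ∎

We will use the following classical consequence twice.

**Construction (∗).** Let $Z\setminus K=U_0\sqcup U_1$, with $K$ compact and the $U_j$ open. Exhaust $Z$ by smooth relatively compact domains $D_k\supset K$. Let $\rho_k$ be harmonic on $D_k$ and equal to $j$ on $\partial D_k\cap U_j$. The energies are bounded, by Dirichlet's principle. So a subsequence converges to a finite-energy harmonic function $\rho:Z\to[0,1]$, which is pluriharmonic by Lemma 2.

Let $\beta\le1$ be continuous and subharmonic. By the maximum principle, $\rho\ge\beta$ if $\beta$ vanishes on $U_0$, and $\rho\le1-\beta$ if $\beta$ vanishes on $U_1$.

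Call a sequence $f_k\in C_c^\infty(V)$ *diffuse in $V$* if $f_k\ge0$, $\int f_k=1$, $\|f_k\|_2\to0$, and the supports leave every compact subset of $Z$. Every open set $V$ of infinite volume carries such a sequence. Indeed, take $f_k=\chi_k/\int\chi_k$, where $0\le\chi_k\le1$ is supported far out in $V$ and $\int\chi_k\ge k$.

**Lemma 3.** *Let $E\subset Z$ be a domain with compact boundary. Suppose that $E$ and $W=Z\setminus\bar E$ both have infinite volume. Then there is a nonconstant pluriharmonic function $h$ on $Z$ with $h\ge\min_{\partial E}h$ on $E$.*

*Proof.* Fix a relatively compact domain $D\supset\partial E$ and a point $o\in D$. Take $f_k^+$ diffuse in $E$ and $f_k^-$ diffuse in $W$, all supported off $\bar D$. Put $f_k=f_k^+-f_k^-$.

Finite-energy functions modulo constants form a Hilbert space. Since $\int f_k=0$, the Poincaré inequality on a relatively compact domain shows that $v\mapsto\int f_kv$ is a bounded functional on it. So there is a finite-energy function $u_k$ with
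$$\mathcal E(u_k,v)=\int f_kv\quad\text{for all $v$ of finite energy}.$$
In particular $u_k$ is smooth and $-\Delta u_k=f_k$.

Testing with $v=1_E\cdot(\min_{\partial E}u_k-u_k)_+$ gives $-\mathcal E(v)=\int f_k^+v\ge0$, so $v=0$. Thus $u_k\ge\min_{\partial E}u_k$ on $E$. In the same way $u_k\le\max_{\partial E}u_k$ on $W$.

Let $A_k=\max_{\bar D}|u_k-u_k(o)|$. Choose a smooth function $\zeta$ equal to $1_E$ outside a compact subset of $D$. Then
$$1=\int f_k\zeta=\mathcal E(u_k,\zeta)=-\int(u_k-u_k(o))\Delta\zeta\le A_k\|\Delta\zeta\|_1.$$
So the $A_k$ are bounded below by a positive constant.

Put $h_k=(u_k-u_k(o))/A_k$. Then $h_k\ge-1$ on $E\cup D$ and $h_k\le1$ on $W\cup D$. These two open sets are connected, contain $o$, and cover $Z$. On any relatively compact open set, $h_k$ is harmonic for large $k$. By Harnack's inequality, a subsequence converges locally uniformly to a harmonic function $h$.

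We have $h(o)=0$, $\max_{\bar D}|h|=1$, and $h\ge\min_{\partial E}h$ on $E$. Finally, Lemma 2 gives $\|dd^ch_k\|_2\le\|f_k\|_2/A_k\to0$, so $dd^ch=0$. ∎

The next lemma is a version "up to finite volume" of Nakai's Evans-type potentials. The averaging is adapted from his transfinite diameter argument; see [NR, §6] and [NR16, §4].

Suppose $Z$ is hyperbolic and fix $o\in Z$. Let $B<\infty$ be the supremum of $G(o,\cdot)$ outside $B(o,1)$, and put
$$\mathcal P=\{g\ge0\text{ pluriharmonic on }Z:\ g(o)\le B\}.$$
This set is convex. By Harnack's inequality it is compact for locally uniform convergence.

**Lemma 4.** *For all $\delta,A>0$ there is $g\in\mathcal P$ such that $V_g=\{G(o,\cdot)>\delta\}\cap\{g<A\}$ has finite volume.*

*Proof.* Let $\mathcal D_0$ be the completion of $C_c^\infty(Z)$ for the norm $\mathcal E^{1/2}$. We use these standard facts about hyperbolic manifolds.

* $\mathcal D_0$ embeds continuously in $L^2_{\rm loc}$, and its only harmonic element is $0$.
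* $\mathcal D_0$ is stable under $v\mapsto v\wedge t=\min(v,t)$ for $t>0$.
* For $f\in C_c^\infty$, the potential $Gf$ lies in $\mathcal D_0$, and $\mathcal E(Gf,v)=\int fv$ for all $v\in\mathcal D_0$.
* If $w,v\in\mathcal D_0$, with $w$ superharmonic and $v\ge0$, then $\mathcal E(w,v)\ge0$.

Suppose every $V_g$ has infinite volume. We construct $\xi_1,\xi_2,\ldots\in\mathcal P$ inductively, writing $g_0=0$ and $g_l=(\xi_1+\dots+\xi_l)/l$.

Given $g_l$, take $(f_k)$ diffuse in $V_{g_l}$. Then $\delta\le Gf_k(o)\le B$ for large $k$. After passing to a subsequence, $Gf_k$ converges locally uniformly to a harmonic function $\xi_{l+1}$. It is pluriharmonic by Lemma 2. So $\xi_{l+1}\in\mathcal P$ and $\xi_{l+1}(o)\ge\delta$.

Let $t>0$ and put $w_i=\xi_i\wedge t$, a superharmonic function. We have
$$\mathcal E(Gf_k\wedge t)=\int f_k\,(Gf_k\wedge t)\le t.$$
Hence $Gf_k\wedge t\to w_{l+1}$ weakly in $\mathcal D_0$, and $\mathcal E(w_{l+1})\le t$. For $i\le l$,
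$$\int\xi_if_k\ \ge\ \int w_if_k=\mathcal E(w_i,Gf_k)\ \ge\ \mathcal E(w_i,Gf_k\wedge t)\ \longrightarrow\ \mathcal E(w_i,w_{l+1}).$$
Since $g_l<A$ on the support of $f_k$, summing over $i$ gives $\sum_{i\le l}\mathcal E(w_i,w_{l+1})\le lA$. Therefore
$$\mathcal E(w_1+\dots+w_m)\le mt+m(m-1)A.$$

Now take $t=m$. The function $s_m=\frac1m\sum_{i\le m}(\xi_i\wedge m)$ lies in $\mathcal D_0$ and has energy at most $1+A$. The family $\mathcal P$ is locally uniformly bounded, so on any compact set $s_m=g_m$ for large $m$. A subsequence of $(s_m)$ therefore converges weakly in $\mathcal D_0$, and locally uniformly, to a harmonic function $g$ with $g(o)\ge\delta$. This is impossible, because $0$ is the only harmonic element of $\mathcal D_0$. ∎

## 4. Proof of Theorem A

By (Q1), it suffices to show that a thick $X$ with $\tilde e(X)\ge2$ is weakly 1-complete. Let $\psi$ be as in the definition of thickness.

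Choose a compact connected smooth domain $K$ such that the components $E_1,\dots,E_m$ of $X\setminus K$ have noncompact closure and
$$\sum_j[\pi_1(X):\operatorname{im}\pi_1(E_j)]\ge2.\tag{1}$$
For each $E=E_j$ we will find a continuous psh function $\Phi$ near $\bar E$ that tends to $\infty$ along $E$. The function equal to $(\Phi-1-\max_{\partial E}\Phi)_+$ on each $E$, and to $0$ on $K$, is then a psh exhaustion of $X$.

If $E$ has finite volume, then $1_E$ is thin. So $\psi\to\infty$ along $E$, and we take $\Phi=\psi$. Assume from now on that $E$ has infinite volume.

**Step 1.** *A neighbourhood of $\bar E$ embeds holomorphically and isometrically as an open subset of a complete Kähler manifold $Z_1$, with $\bar E$ closed. Moreover, $Z_1$ carries a continuous psh function $\beta:Z_1\to[0,1]$ that vanishes on $E$ but not identically.*

Suppose first that another end $E'=E_i$ has finite volume. Then $\psi\to\infty$ along $E'$. Let $Z_1$ be the manifold given by (Q3), with $c>c'>\max_{\partial E'}\psi$. Take $\beta=1_{E'}\cdot(\psi-c')_+/(c-c')$.

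Suppose now that every $E_i$ has infinite volume. Let $Z\to X$ be the cover corresponding to $\operatorname{im}\pi_1(E)$. A collar neighbourhood of $\bar E$ lifts isomorphically to $Z$, and we identify it with its lift. By (1), the preimage of $X\setminus K$ has a component other than $E$. That component covers some $E_i$, so $Z\setminus\bar E$ has infinite volume.

Let $h$ be given by Lemma 3. Since $h$ has no minimum, we can choose $\inf h<a<b<\min_{\partial E}h$. Let $Z_1$ be the component of $\{h>a\}$ containing $\bar E$. Give it the Kähler form
$$\omega+\lambda(h)\,dh\wedge d^ch,$$
where $\lambda\ge0$ is smooth on $(a,\infty)$, equals $(t-a)^{-2}$ near $a$, and vanishes on $[b,\infty)$.

This metric is unchanged near $\bar E$. It is complete: a divergent path in $Z_1$ of finite $\omega$-length converges to a point where $h=a$, and so has infinite length in the new metric. Take $\beta=(b-h)_+/(b-a)$.

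**Step 2.** The manifold $Z_1$ is hyperbolic, because $\beta$ is bounded, subharmonic and nonconstant. Let $G$ and $\mathcal P$ refer to $Z_1$, with $o\notin\bar E$.

Apply (∗) with $U_0=E$ and $U_1=Z_1\setminus\bar E$. The resulting pluriharmonic function satisfies $\rho\ge\beta$, so $0<\rho\le1$. Put $C=1/\min_{\partial E}G(o,\cdot)$. The maximum principle on $E\cap D_k$ gives $\rho_k\le CG(o,\cdot)$ there. Hence
$$\rho\le CG(o,\cdot)\quad\text{on }E.\tag{2}$$

Near $\bar E$ define
$$\Phi=\psi-\log\rho+\sup_{g\in\mathcal P}g.$$
Each of the three terms is nonnegative, continuous and psh. For the last term this follows from the compactness of $\mathcal P$.

Suppose that $\Phi(x_k)\le c$, with $c>0$, along a sequence in $E$ that diverges in $X$. Put $\varepsilon=e^{-c}/3$ and $A=c/\varepsilon$. Let $g\in\mathcal P$ be given by Lemma 4 with $\delta=\varepsilon/C$. Define
$$u=(\rho-\varepsilon-g/A)_+\ \text{ on }E,\qquad u=0\ \text{ on the other }E_i.$$
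This function is bounded, continuous and psh on $X\setminus K$. By (2) and $\rho\le1$, we have $\{u>0\}\subset V_g$. So $u$ is thin.

However, $\psi(x_k)\le c$ and $u(x_k)\ge3\varepsilon-\varepsilon-\varepsilon=\varepsilon$. This contradicts thickness. Hence $\Phi\to\infty$ along $E$. ∎

## 5. Two filtered ends

In Lemmas 5 and 6, $X$ is a weakly 1-complete complete Kähler manifold that **does not fibre**. Lemma 5 is a variant of Gromov's cup product lemma; compare [NR, §2].

**Lemma 5.** *Let $\rho$ be a nonconstant pluriharmonic function on a domain $\Omega\subset X$, and let $p:Y\to\Omega$ be a connected covering. Put $u_1=\rho\circ p$, and let $u_2$ be pluriharmonic on $Y$. Suppose $F=(u_1,u_2)$ is a proper map from $Y$ to a product $I_1\times I_2$ of open intervals, and is not surjective. Then $u_2=au_1+b$ for real constants $a,b$.*

*Proof.* The top-degree form
$$\Theta=du_1\wedge d^cu_1\wedge du_2\wedge d^cu_2\wedge p^*\omega^{n-2}$$
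is nonnegative, and vanishes exactly where $\partial u_1\wedge\partial u_2=0$.

If $\chi\in C_c^\infty(I_1\times I_2)$ has integral zero, then $\chi\,ds\wedge dt=d\lambda$ for a compactly supported 1-form $\lambda$. Since $F$ is proper and the forms $d^cu_j$ are closed, Stokes' theorem gives
$$\int_Y(\chi\circ F)\,\Theta=-\int_Yd\big(F^*\lambda\wedge d^cu_1\wedge d^cu_2\wedge p^*\omega^{n-2}\big)=0.$$
The set $F(Y)$ is closed and is not all of $I_1\times I_2$. So any test function can be changed off $F(Y)$ to have integral zero. It follows that $\Theta\equiv0$, that is, $\partial u_1\wedge\partial u_2\equiv0$.

Suppose $du_1\wedge du_2\not\equiv0$. Then $F(Y)$ has interior points, so by Sard's theorem it contains a regular value. Let $L$ be a component of the corresponding compact fibre. Along $L$ the forms $\partial u_1$ and $\partial u_2$ are nonzero and proportional, so $TL=\ker\partial u_1$.

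Thus $p(L)$ is a compact leaf of the foliation defined by $\partial\rho$ on $\{d\rho\ne0\}$. The closed form $\partial\rho$ restricts to zero on this leaf. It therefore has a holomorphic primitive $f$ on a tubular neighbourhood, with $f=0$ and $df\neq0$ along the leaf. Then $f$ maps a smaller neighbourhood properly onto a disc. By (Q2), $X$ fibres, a contradiction.

Hence $du_1\wedge du_2\equiv0$. Near a point where $du_1\ne0$ we can write $u_2=\phi(u_1)$, and pluriharmonicity forces $\phi''=0$. The relation extends to $Y$ by real analyticity. ∎

The next lemma uses the methods of [NR, §§1–3]. We include the proof for completeness.

**Lemma 6.** *If $X$ has at least two ends, then there is a proper pluriharmonic map $\rho$ from $X$ onto an open interval $I$.*

*Proof.* Write $X\setminus K=E_-\sqcup E_+$, where $K$ is compact and connected and $E_\pm$ are open with noncompact closure. Let $\varphi$ be a continuous psh exhaustion. For $c>\max_K\varphi$, let $X_c$ be the component of $\{\varphi<c\}$ containing $K$. Its boundary meets both $E_+$ and $E_-$. The function $-\log(c-\varphi)$ exhausts $X_c$, so $X_c$ has a complete Kähler metric by (Q3).

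Apply (∗) on $X_c$ with $U_0=E_-\cap X_c$ and $U_1=E_+\cap X_c$, and call the result $\rho_c$. Compare it with the psh functions $1_{E_\pm}\cdot(\varphi-c')_+/(c-c')$, where $\max_K\varphi<c'<c$. This shows that $\rho_c\to1$ at $\partial X_c\cap E_+$ and $\rho_c\to0$ at $\partial X_c\cap E_-$. So $\rho_c:X_c\to(0,1)$ is proper and surjective.

For $d>c$, the map $(\rho_c,\rho_d):X_c\to(0,1)\times\mathbb R$ is proper and not surjective. By Lemma 5, $\rho_d=a\rho_c+b$ on $X_c$, and $a\ne0$ because $\rho_d$ is nonconstant. The maximum principle gives
$$\rho_d\ge a+b\ \text{ on }(E_+\cap X_d)\setminus X_c,\qquad \rho_d\le b\ \text{ on }(E_-\cap X_d)\setminus X_c.$$
If $a<0$, then $\rho_d$ has a local minimum at each point of $\partial X_c\cap E_+$, which is impossible. So $a>0$ and $X_c=\rho_d^{-1}((b,a+b))$.

Let $c\to\infty$ along a sequence. After affine rescaling, the $\rho_c$ glue to a pluriharmonic function $\rho$ on $X$ with $X_c=\rho^{-1}(I_c)$, where the $I_c=\rho(X_c)$ are increasing open intervals. Each $X_c$ is relatively compact, so $\rho$ is proper onto $I=\bigcup I_c$. ∎

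### Proof of Theorem B

Assume that $X$ does not fibre. By Theorem A, $X$ is weakly 1-complete and $\tilde e(X)=2$.

**Step 1: a proper pluriharmonic function.** Let $H_0\le H$ be the subgroup, of index at most 2, that preserves each filtered end. Then $X_0=H_0\backslash\tilde M$ is weakly 1-complete, has two ends, and has $\tilde e(X_0)=2$.

The manifold $X_0$ does not fibre. Otherwise Stein factorization gives a proper map with connected fibres onto an open Riemann surface $S$. Its fibres are the maximal connected compact analytic subsets of $X_0$. So $H/H_0$ acts on $S$, and $X$ fibres over the quotient.

Let $\rho:X_0\to I$ be given by Lemma 6, and let $u$ be its lift to $\tilde M$. Define the subgroup
$$P=\{\gamma\in\Gamma:\ u\circ\gamma=au+b\text{ for some }a,b\in\mathbb R\}\supset H_0.$$

**Step 2: $[P:H_0]=\infty$.** The fibre product $X_0\times_MX_0$ is a closed submanifold of $X_0\times X_0$. Its components are the sets
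$$Y_\gamma=\{(H_0x,H_0\gamma x):x\in\tilde M\},$$
and they correspond bijectively to the double cosets $H_0\gamma H_0$. Each $Y_\gamma$ covers $X_0$ by the first projection. Since $Y_\gamma$ is closed in $X_0\times X_0$, the map $\rho\times\rho:Y_\gamma\to I\times I$ is proper.

Fix $t\in I$. The compact set $\rho^{-1}(t)\times\rho^{-1}(t)$ meets only finitely many components. On every other component $Y_\gamma$, the map $\rho\times\rho$ omits the point $(t,t)$. For those components Lemma 5 gives $\gamma\in P$.

So $P$ contains all but finitely many double cosets of $H_0$. By hypothesis there are infinitely many, and therefore $[P:H_0]=\infty$.

**Step 3: conclusion.** The group $P$ acts on $I=u(\tilde M)$ by affine maps, and $u$ is equivariant. Let $P_0\supset H_0$ be the kernel of this action.

Fix $x\in\tilde M$. The points $H_0\gamma x$ with $\gamma\in P_0$ lie in one fibre of $X_0\to M$ and in one compact level set of $\rho$. So there are finitely many of them, and $[P_0:H_0]<\infty$. Thus $Q=P/P_0$ is infinite.

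The group $Q$ acts properly discontinuously on $P_0\backslash\tilde M$. The function $u$ induces a proper equivariant surjection $P_0\backslash\tilde M\to I$. Hence $Q$ acts properly discontinuously, and faithfully, on $I$.

Let $Q_+=P_+/P_0$ be the orientation-preserving subgroup of $Q$. It acts freely, because an increasing homeomorphism of $I$ of finite order is the identity. So $Q_+\backslash I$ is a 1-manifold with infinite fundamental group $Q_+$. It is therefore a circle, and $Q_+\cong\mathbb Z$. By properness, $P_+\backslash\tilde M$ is compact. Hence $M$ is compact and $[\Gamma:P_+]<\infty$.

By (Q4), $H_0$ is finitely generated, and so is $P_0$. Thus $P_0$ has only finitely many subgroups of index $[P_0:H_0]$. Let $\tau\in P_+$ map to a generator of $Q_+$. Then some power $\tau^m$, $m\ge1$, normalizes $H_0$. The group $\Gamma_0=H_0\langle\tau^m\rangle$ has finite index in $\Gamma$, and $\Gamma_0/H_0\cong\mathbb Z$. ∎

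## 6. Kähler groups

Let $M$ be compact Kähler and $\Gamma=\pi_1(M)$. Every cover of $M$ has bounded geometry, so it is thick.

**Lemma 7.** *Suppose that $X=H\backslash\tilde M$ is noncompact and satisfies one of the two conclusions of Theorem B. Then there are a finite-index subgroup $\Gamma_1\le\Gamma$, a surjection $\theta:\Gamma_1\to\Lambda$, and a subgroup $R\le H$ such that:*

* *$R$ is normal in $\Gamma_1$ and has finite index in $\ker\theta$;*
* *either $\Lambda$ is free abelian, or $\theta$ is induced by a holomorphic map from $\Gamma_1\backslash\tilde M$ onto a closed Riemann surface of genus at least 2.*

*Proof.* In the cyclic case take $\Gamma_1=\Gamma_0$, $R=H_0$ and $\Lambda=\mathbb Z$.

If $X$ fibres, take $R$ and the map $R\backslash\tilde M\to S$ from (Q5), where $S$ is $\mathbb C$ or the disc. The group $N_\Gamma(R)/R$ acts properly and cocompactly on $R\backslash\tilde M$ and permutes the fibres. So it acts on $S$ holomorphically, properly and cocompactly, with finite kernel. Its image has a torsion-free subgroup $\Lambda$ of finite index, and $\Lambda\backslash S$ is a closed Riemann surface of genus at least 1. Let $\Gamma_1$ be the preimage of $\Lambda$. ∎

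**Remark 8.** If $\tilde e(X)=2$, then either conclusion of Theorem B forces $H\backslash\Gamma/H$ to be infinite. Indeed, $H_1=H\cap\Gamma_1$ is finitely generated by (Q4), and $\theta(H_1)$ has infinite index in $\Lambda$. Finitely generated subgroups of $\Lambda$ are intersections of finite-index subgroups [Sc]. So $\theta(H_1)$ lies in infinitely many subgroups and has infinitely many double cosets. The same then holds for $H_1$ in $\Gamma$. Since $[H:H_1]<\infty$, the set $H\backslash\Gamma/H$ is infinite.

### Proof of Theorem C

The passage from half-spaces to ends is due to Sageev [Sa]. The use of a normal subgroup preserving a hyperplane follows [DP].

Fix a vertex $v$ of $\mathcal C$. For a half-space $\mathfrak h$, let $\ell_{\mathfrak h}(\gamma)$ be the number of half-spaces in the orbit $\Gamma\mathfrak h$ that contain exactly one of $v$ and $\gamma v$. Summing over orbits,
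$$2d(v,\gamma v)=\sum\ell_{\mathfrak h}(\gamma),\tag{3}$$
where $d$ is the combinatorial distance. Each $\ell_{\mathfrak h}$ is symmetric and subadditive, and $\Gamma$ is finitely generated. So only finitely many orbits have $\ell_{\mathfrak h}\not\equiv0$.

Suppose $\ell_{\mathfrak h}$ is unbounded, and let $H$ be the stabilizer of $\mathfrak h$. We check the hypotheses of Theorem B for $X=H\backslash\tilde M$.

*Ends.* Put $T=\{Hg:gv\in\mathfrak h\}\subset H\backslash\Gamma$. Then $\ell_{\mathfrak h}(\gamma)=|T\,\triangle\,T\gamma^{-1}|$. So $T$ has finite boundary in the Schreier graph. Both $T$ and its complement are infinite, because $\ell_{\mathfrak h}$ is unbounded. Hence the Schreier graph has at least two ends. So does $X$, which is quasi-isometric to it.

*Double cosets.* Let $\hat{\mathfrak h}$ be the hyperplane bounding $\mathfrak h$. The number $\nu(g)$ of hyperplanes separating $\hat{\mathfrak h}$ from $g\hat{\mathfrak h}$ is finite and depends only on $HgH$.

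For suitable $\gamma$, arbitrarily many translates of $\hat{\mathfrak h}$ separate $v$ from $\gamma v$. At most $\dim\mathcal C$ hyperplanes can cross pairwise. So by Ramsey's theorem, arbitrarily many of these translates are pairwise disjoint. Such a family is linearly ordered, and its two extreme members are separated by all the others. Thus $\nu$ is unbounded, and $H\backslash\Gamma/H$ is infinite.

Now let $\mathfrak h_1,\dots,\mathfrak h_s$ represent the orbits with $\ell_{\mathfrak h}$ unbounded. Theorem B and Lemma 7 give, for each $j$, a homomorphism $\theta_j$ and a subgroup $R_j$ stabilizing $\mathfrak h_j$. Choose a normal finite-index subgroup $\Gamma'\le\Gamma$ contained in the domains of all the $\theta_j$, and put $M'=\Gamma'\backslash\tilde M$.

Each $\theta_j$ with nonabelian image gives a holomorphic map from $M'$ onto a surface of genus at least 2. Lifting it to a finite cover of the target makes it surjective on $\pi_1$. Let the maps $M'\to\Sigma_i$ be these maps together with their compositions with the deck transformations of $M'\to M$.

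The kernel $N$ in the statement is then normal in $\Gamma$ and lies in every $\ker\theta_j$. So $N\cap R_j$ has finite index in $N$. It has only finitely many $\Gamma$-conjugates, because $\Gamma'$ normalizes it. Let $N_0$ be the intersection of $N$ with all these conjugates, for all $j$.

Then $N_0$ has finite index in $N$ and stabilizes every half-space in every orbit $\Gamma\mathfrak h_j$. So each $\ell_{\mathfrak h_j}$ vanishes on $N_0$. The finitely many other nonzero terms of (3) are bounded. Hence $N_0v$ is bounded, and so is $Nv$. Since $\mathcal C$ is a complete CAT(0) space, $N$ fixes a point. ∎

### Proof of Corollary D

(1) Suppose all finite-index subgroups have finite abelianization. Then in Theorem C we have $k=0$ and $N=\pi_1(M')$. So $\Gamma$ has a bounded orbit, and hence a fixed point.

Conversely, suppose a subgroup of finite index $m$ surjects onto $\mathbb Z$. Inducing its translation action on $\mathbb R$ gives an action of $\Gamma$ on the standard cubulation of $\mathbb R^m$ with unbounded orbits.

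(2) The group $N$ fixes a point, so it stabilizes a cube. A finite-index subgroup of $N$ therefore fixes a vertex, and $N$ is finite. ∎

## References

* [BGZ] C. Bregman, D. Groves, K. Zhu, *Relatively geometric actions of Kähler groups on CAT(0) cube complexes*, arXiv:2210.12850.
* [Cr] C. Croke, *Some isoperimetric inequalities and eigenvalue estimates*, Ann. Sci. École Norm. Sup. 13 (1980).
* [DG] T. Delzant, M. Gromov, *Cuts in Kähler groups*, Progr. Math. 248 (2005).
* [DP] T. Delzant, P. Py, *Cubulable Kähler groups*, Geom. Topol. 23 (2019), 2125–2164.
* [NR] T. Napier, M. Ramachandran, *Filtered ends, proper holomorphic mappings of Kähler manifolds to Riemann surfaces, and Kähler groups*, Geom. Funct. Anal. 17 (2008); arXiv:math/0506254.
* [NR09] T. Napier, M. Ramachandran, *$L^2$ Castelnuovo–de Franchis, the cup product lemma, and filtered ends of Kähler manifolds*, J. Topol. Anal. 1 (2009); arXiv:0711.1155.
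* [NR16] T. Napier, M. Ramachandran, *The Bochner–Hartogs dichotomy for bounded geometry hyperbolic Kähler manifolds*, Ann. Inst. Fourier 66 (2016), 239–270.
* [NR19] T. Napier, M. Ramachandran, *Weakly special filtered ends of complete Kähler manifolds and proper holomorphic mappings to Riemann surfaces*, Houston J. Math. 45 (2019).
* [Sa] M. Sageev, *Ends of group pairs and non-positively curved cube complexes*, Proc. London Math. Soc. 71 (1995).
* [SC] L. Saloff-Coste, *Uniformly elliptic operators on Riemannian manifolds*, J. Differential Geom. 36 (1992).
* [Sc] P. Scott, *Subgroups of surface groups are almost geometric*, J. London Math. Soc. 17 (1978).
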